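\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\sd}{\operatorname{sd}}\newcommand{\rd}{\operatorname{rd}}
\newcommand{\oG}{\overline{G}}
\numberwithin{equation}{section}

\title[Stable Dimensions for Groups of Order $p^5$]
{Stable Dimensions of Fixed Fields\\ for Groups of Order $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

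\begin{document}
\maketitle

\noindent Abstract. For a finite group $G$, let $\bC(G)$ be the fixed
field of the regular representation. For each odd prime $p$, Hoshi and
Kang found groups of order $p^5$ with nonzero Bogomolov multiplier
$B_0(G)$, so that $\bC(G)$ is not retract rational. We strengthen this
conclusion by bounding from below the least transcendence degree
$\sd(G)$ of a field stably isomorphic to $\bC(G)$.
Theorem A. If $B_0(G)$ has an element of order $p^e>1$, then
$\sd(G)\ge e(p-1)+3$. For the groups of Hoshi and Kang with $p\ge5$,
one has $\sd(G)\ge p+3$.
Theorem B. For every prime $p\ge5$, some group $G$ of order $p^5$ with
$G/[G,G]\simeq C_p\times C_p$ has $\sd(G)=2p-2$ exactly.
The lower bounds also hold for retracts, and over every field of
characteristic zero.

\section{Introduction}\label{sec-intro}

For a field $k$ and a finite group $G$, write $k(G)=k(x_g:g\in G)^G$,
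where $G$ permutes the variables by left translation. Noether's problem
is to decide whether $k(G)$ is purely transcendental over $k$. When the
answer is negative, one wants to describe $k(G)$, up to adjoining
variables, by a field which is as small as possible. This paper studies
how small that field can be.

\begin{definition}\label{defsd}
Two extensions of $k$ are stably isomorphic if they become
$k$-isomorphic after finitely many variables are adjoined to each. The
\emph{stable dimension} $\sd_k(G)$ is the least transcendence degree of
a field stably isomorphic to $k(G)$.

Let $X$ be a variety with function field $k(G)$. The \emph{retract
dimension} $\rd_k(G)$ is the least dimension of a $k$-variety $Y$ for
which there are rational maps
\[
X\dashrightarrow Y\times\bA^m\dashrightarrow X,
\]
for some $m$, whose composite is defined and is the identity. We omit
the subscript when $k=\bC$.
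\end{definition}

Thus $\rd_k(G)\le\sd_k(G)$. The field $k(G)$ is stably rational exactly
when $\sd_k(G)=0$, and retract rational exactly when $\rd_k(G)=0$. If
$\operatorname{char}k=0$, then $\rd_k(G)\ge\rd(G)$, because $Y$ and the
two maps are defined over a finitely generated field, which embeds in
$\bC$. So we work over $\bC$.

The usual obstructions to rationality are the unramified cohomology
groups $H^i_\nr(\bC(G)/\bC,\bQ/\bZ)$ of \cite{CTO}. They consist of the
Galois cohomology classes with zero residue at every discrete valuation
trivial on $\bC$. For $i=2$ this is the unramified Brauer group, or
Bogomolov multiplier, $B_0(G)$. Saltman \cite{Sa} and Bogomolov
\cite{Bo} found groups of orders $p^9$ and $p^6$ with $B_0(G)\ne0$.
After Moravec's computer examples for small primes \cite{Mo}, the order
was lowered for all odd primes.

\begin{theorem}[Hoshi and Kang \cite{HK}]\label{thHK}
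For each odd prime $p$, some group $G$ of order $p^5$ with
$G/[G,G]\simeq C_p\times C_p$ has $B_0(G)\ne0$. Hence $\rd(G)>0$.
\end{theorem}

For odd $p$, the groups of order $p^5$ form ten isoclinism families
$\Phi_1,\dots,\Phi_{10}$ \cite{Ja}. The later results are stated in
these terms.

\begin{theorem}\label{thknown}
{\rm (1) (Hoshi, Kang and Kunyavskii \cite{HKK})} A group $G$ of odd
order $p^5$ has $B_0(G)\ne0$ if and only if it lies in $\Phi_{10}$.

{\rm (2) (Hoshi, Kang and Yamasaki \cite{HKY})} Let $|G|=p^5$ with
$p=3,5,7$. Then $H^3_\nr(\bC(G)/\bC,\bQ/\bZ)\ne0$ if and only if $G$
lies in $\Phi_7$, or $p\ne3$ and $G$ lies in $\Phi_6$ or $\Phi_{10}$.

{\rm (3) (Bogomolov and B\"ohning \cite[Theorem 6]{BB})} Isoclinic
finite groups have stably isomorphic fields $\bC(G)$.
\end{theorem}

For $p=2$ a small model is known.

\begin{theorem}[{\cite{CHKK}, see \cite[Section 1]{Ho}}]\label{th64}
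There are groups $G$ of order $64$ with $B_0(G)\ne0$, and all of them
satisfy $\sd(G)\le4$.
\end{theorem}

Unirational surfaces are rational, and $H^3_\nr$ vanishes for
unirational threefolds \cite{CTV}. So Theorems \ref{thHK} and
\ref{thknown} give $\sd(G)\ge3$ or $\sd(G)\ge4$, whatever the prime. We
know of no better bound for these groups in the literature. Our main
theorem gives bounds which grow with $p$, and the exact value for one
family.

\begin{theorem}\label{thmain}
Let $p$ be an odd prime and $G$ a group of order $p^5$.

{\rm (1)} If $G$ lies in $\Phi_6$ and $p\ge5$, then
\[
\rd(G)=\sd(G)=2p-2.
\]

{\rm (2)} If $G$ lies in $\Phi_7$, then
$p+3\le\rd(G)\le\sd(G)\le p^2-p$. In particular $\rd(G)=\sd(G)=6$ for
$p=3$.

{\rm (3)} If $G$ lies in $\Phi_{10}$, then
$p+2\le\rd(G)\le\sd(G)\le p^2-1$. Moreover $\rd(G)\ge p+3$ for $p\ge5$.
\end{theorem}

Part (3) covers the groups of Theorem \ref{thHK}. The groups in (1)
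also satisfy $G/[G,G]\simeq C_p\times C_p$. The lower bounds in (2) and
(3) come from a result on arbitrary finite groups.

\begin{theorem}\label{thgen}
Let $G$ be a finite group, $p$ any prime, $e\ge1$, and $i=2$ or $3$. If
$H^i_\nr(\bC(G)/\bC,\bQ/\bZ)$ has an element of order $p^e$, then
\[
\rd(G)\ge e(p-1)+i+1 .
\]
\end{theorem}

For $e=1$ this bound is attained when $(i,p)=(2,2)$, $(3,3)$ and
$(3,5)$, by Theorems \ref{th64} and \ref{thmain}. It also shows that
no field $\bC(G)$ is stably isomorphic to the function field of an
Artin--Mumford threefold \cite{AM}.

\begin{corollary}\label{cor}
If $p^5\mid n$ for a prime $p\ge5$, then some group $G$ of order $n$
has $\rd(G)=\sd(G)=2p-2$. The same holds with the value $6$ if
$3^5\mid n$, and with the value $4$ if $2^6\mid n$.
\end{corollary}

Here is the idea of the proof. On a variety whose dimension is small
compared with $p$, cohomology classes lift $p$-locally to topological
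$K$-theory, since there is no room for an obstruction. A retraction
carries such lifts to the classifying space of $G$. There, by Atiyah's
theorem \cite{At}, they come from representations. For $\Phi_6$ we
apply this to the $(p-3)/2$-th power of a class of degree $4$, and test
the result on a cyclic subgroup.

The use of $K$-theory and cobordism of classifying spaces in the study
of algebraic cycles goes back to Atiyah and Hirzebruch \cite{AH} and
Totaro \cite{To}. The link between $H^3_\nr$ and non-algebraic classes
of degree $4$ is due to Peyre \cite{Pe} and to Colliot-Th\'el\`ene and
Voisin \cite{CTV}. Ershov \cite{Er} has recently used pull-backs and
Gysin maps in connective $K$-theory to define stable birational
invariants. He obtains dimension bounds from unramified classes of high
degree, whereas ours have degree $2$ or $3$.

Section \ref{selem} contains the lemmas. Theorem \ref{thgen} and
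Theorem \ref{thmain}(1) are proved in Section \ref{seproof}. The
families $\Phi_7$ and $\Phi_{10}$ are treated in Section \ref{semore}.
We do not use the computer result in Theorem \ref{thknown}(2). The
classes of degree $3$ that we need are constructed directly.

\medskip
Standing notations. A prime $p$ is fixed, and $\Zp$ is the localization
of $\bZ$ at $p$. Varieties are irreducible and quasi-projective over
$\bC$. \emph{Cohomology is singular cohomology with coefficients in
$\Zp$ unless others are shown.} For a group $\Gamma$, finite or not,
$H^*(\Gamma)$ is the cohomology of its classifying space. For a smooth
variety $W$, we let $A^4(W)\subset H^4(W)$ be the span of the classes
of algebraic cycles, and we put $A^3(W)=0$. We write
$[g,h]=g^{-1}h^{-1}gh$. The center of $G$ is $Z(G)$, the centralizer of
$g$ is $C_G(g)$, and $C_n$ is cyclic of order $n$. We use freely the
no-name lemma: $\bC(V)^G$ is stably isomorphic to $\bC(G)$ for every
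faithful representation $V$.

\section{Six lemmas}\label{selem}

For a smooth variety $W$, let $\cH^i(M)$ be the Zariski sheaf
associated with $U\mapsto H^i(U,M)$, and put
$H^i_\nr(W)=H^0(W,\cH^i(\bQ/\Zp))$. This group is contravariant for all
morphisms. It consists of the classes in $H^i(\bC(W),\bQ/\Zp)$ with
zero residue along every prime divisor of $W$, and such classes have
zero residue at every discrete valuation centered on $W$
\cite{BO}, \cite[Section 4]{CT}. We abbreviate
$H^i_\nr(K/\bC,\bQ/\Zp)$ to $H^i_\nr(K/\bC)$. This is the $p$-primary
part of the group in Section \ref{sec-intro}, and it is unchanged when
variables are adjoined to $K$ \cite[Proposition 1.2]{CTO}. We have
$H^i_\nr(\bC(W)/\bC)\subset H^i_\nr(W)$, with equality for projective
$W$.

The first lemma is taken from \cite[Section 3]{CTV}. We recall the
argument because our varieties need not be complete.

\begin{lemma}\label{lemlambda}
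Let $W$ be smooth and $i=2$ or $3$. There is a homomorphism
\[
\lambda:H^i_\nr(W)\longrightarrow H^{i+1}(W)/A^{i+1}(W),
\]
natural in $W$, whose image is the torsion subgroup.

Suppose that $W=W'/\Gamma$ for a free action of a finite group
$\Gamma$, where $W'$ is open in an affine space or in a product of
projective spaces, with complement of codimension $\ge2$. Then
$\lambda$ is injective.
\end{lemma}

\begin{proof}
In the spectral sequence
$E_2^{a,b}=H^a(W,\cH^b(\Zp))\Rightarrow H^{a+b}(W)$, the terms with
$a>b$ vanish and $E_2^{2,2}$ has image $A^4(W)$ \cite{BO}. This gives an
exact sequence
\[
0\to H^1(W,\cH^i(\Zp))\to H^{i+1}(W)/A^{i+1}(W)\to H^0(W,\cH^{i+1}(\Zp)).
\]
The sheaves $\cH^b(\Zp)$ are torsion-free \cite[Th\'eor\`eme 3.1]{CTV}.
So the first two groups have the same torsion, and
\[
0\to\cH^i(\Zp)\to\cH^i(\bQ)\to\cH^i(\bQ/\Zp)\to0
\]
is exact. Let $\lambda$ be the connecting map. Its image is the torsion
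subgroup and its kernel is divisible.

In the last assertion $H^i_\nr(W')=0$, since $W'$ has the same prime
divisors as the ambient space. By restriction and corestriction,
$|\Gamma|$ kills $H^i_\nr(W)$. Hence the divisible kernel is zero.
\end{proof}

\begin{lemma}\label{lemred}
Let $B$ be a smooth variety such that $\bC(B)$ is stably isomorphic to
$\bC(G)$. Let $i=2$ or $3$, let $\xi\in H^i_\nr(\bC(B)/\bC)$, and let
$q\in H^{i+1}(B)$ represent $\lambda(\xi)$. Then there are a simply
connected smooth projective variety $Y$ with $\dim Y\le\rd(G)$, a
projective birational morphism $\pi:B'\to B$ with $B'$ smooth, and a
morphism $f:B'\to Y$, such that
\begin{equation}\label{eqred}
f^*\gamma=\pi^*q+a
\quad\text{for some }\gamma\in H^{i+1}(Y),\ a\in A^{i+1}(B').
\end{equation}
\end{lemma}

\begin{proof}
Take a retraction as in Definition \ref{defsd} through
$Y_0\times\bA^m$, with $\dim Y_0=\rd(G)$. Multiplying by an affine space
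gives one for some $B\times\bA^n$. Restricting to a general slice
$B\times\{t\}$ gives rational maps $s:B\dashrightarrow Y_0\times\bA^m$
and $r:Y_0\times\bA^m\dashrightarrow B$ with $rs=1$, for a larger $m$.

Replace $Y_0$ by the closure of the image of $B$. As $B$ now dominates
$Y_0$, we may replace $Y_0$ by a smooth projective model $Y$. It is
unirational, hence simply connected \cite{Se}. Resolve
$B\dashrightarrow Y$ to obtain $\pi$ and $f$.

The map $r$ is dominant, so $r^*\xi$ lies in
$H^i_\nr(\bC(Y\times\bA^m)/\bC)$. It is therefore the pull-back of some
$\eta\in H^i_\nr(Y)$. This equality holds on the open set where $r$ is
a morphism, so we can pull it back by $s$. We get $\pi^*\xi=f^*\eta$.
Now let $\gamma$ represent $\lambda(\eta)$.
\end{proof}

Let $ku$ be connective complex $K$-theory localized at $p$. Define
\[
L^m(W)=\operatorname{Image}\{ku^m(W)\to H^m(W)\}.
\]
Then $L^*(W)$ is a subring of $H^*(W)$, preserved by pull-backs. The map
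$ku\to H\Zp$ respects complex orientations, so $L^*$ is also preserved
by the Gysin maps of projective morphisms between smooth varieties. By
resolution of singularities, $A^4(W)\subset L^4(W)$.

\begin{lemma}\label{lemsmall}
Let $Y$ be a simply connected smooth projective variety of dimension
$d$. If $e\ge1$ and $2d\le m+2e(p-1)+2$, then
$p^{e-1}H^m(Y)\subset L^m(Y)$.
\end{lemma}

\begin{proof}
By \cite[Lecture 4]{Ad}, $ku$ has a direct summand $\ell$ whose homotopy
groups are $\Zp$ in the degrees $2r(p-1)$, $r\ge0$, and zero otherwise.
Let $\ell_r$ be its Postnikov section in degrees $\le2r(p-1)$, so that
$\ell_0=H\Zp$. The obstruction to lifting a class from
$\ell_{r-1}^m(Y)$ to $\ell_r^m(Y)$ lies in $H^{m+2r(p-1)+1}(Y)$. It is
a torsion class, because $\ell$ splits rationally.

Stable operations of positive degree in $\Zp$-cohomology are killed by
$p$ \cite{Ca}. By induction on $r$, the map $p^r:H\Zp\to H\Zp$ lifts to
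$\ell_r$. So every class in $p^{e-1}H^m(Y)$ lifts to $\ell_{e-1}^m(Y)$.
The remaining obstructions have degree at least
$m+2e(p-1)+1\ge2d-1$. They vanish, since $H^{2d-1}(Y)\simeq H_1(Y)=0$
and $H^{2d}(Y)\simeq\Zp$ is torsion-free.
\end{proof}

\begin{lemma}\label{lemAt}
Let $G$ be a finite group. Let $B=U/G$, where $U$ is an invariant open
subset of a representation, $G$ acts freely on $U$, and the complement
of $U$ has sufficiently large codimension. Then $H^m(B)=H^m(G)$ for
$m\le2p$, and:

{\rm (1)} $L^3(B)=0$;

{\rm (2)} for $1\le j\le p$, every element of $L^{2j}(B)$ is the Chern
class $c_j(\rho)$ of a virtual representation $\rho$ of $G$.

In particular $L^{i+1}(B)=A^{i+1}(B)$ for $i=2,3$.
\end{lemma}

\begin{proof}
We use Atiyah's spectral sequence \cite{At}, which is the $K$-theory
spectral sequence of the classifying space. It has
$E_2^m=H^m(G,\bZ)$ and $E_\infty^m=0$ for odd $m$. Moreover
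$E_\infty^{2j}=R_{2j}/R_{2j+2}$ for a filtration $R_\bullet$ of the
representation ring. For $\rho\in R_{2j}$, the class $c_j(\rho)$
represents $(-1)^{j-1}(j-1)!\,\rho$.

Localize at $p$. By the splitting of \cite{Ad}, $d_r=0$ for $r<2p-1$.
Also $H^1(G)=0$, and $H^0(G)$ supports no differential. So no class of
degree $m\le2p$ is hit, and $E_\infty^m$ is the group of permanent
cycles in $H^m(G)$. Thus there is no nonzero permanent cycle of degree
$3$. For $j\le p$ the integer $(j-1)!$ is prime to $p$, so every
permanent cycle of degree $2j$ has the form $c_j(\rho)$.

The groups $H^m(G)$, $m>0$, are finite. Hence there is an $r$ such that
every class of degree $\le2p$ surviving to $E_r$ is a permanent cycle.
For large codimension, $B$ approximates the classifying space through
dimension $2p+r+1$. An element of $L^m(B)$ then lifts to $K$-theory on
the $(2p+r)$-skeleton, so it survives to $E_r$.
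\end{proof}

The next construction supplies unramified classes. Let $G$ be a
$p$-group with center $Z\simeq C_p^s$, and put $\oG=G/Z$. Choose
irreducible representations $V_1,\dots,V_s$ whose central characters
form a basis of the dual of $Z$. Let $T=(\bC^\times)^s$ act by scalars
on the $V_j$, and form the group $GT\subset\prod GL(V_j)$. Then
$G\cap T=Z$, and $\oG$ acts faithfully on
\[
P=\bP(V_1^{\oplus n})\times\dots\times\bP(V_s^{\oplus n}).
\]
Let $P^\circ$ be the locus where $\oG$ acts freely, and let $U$ be its
preimage in $\bigoplus V_j^{\oplus n}$. The complements of $P^\circ$
and $U$ have codimension $\ge n$. Put
\begin{equation}\label{eqBW}
B=U/G,\qquad W=U/GT=P^\circ/\oG .
\end{equation}
The map $B\to W$ is a torsor under the split torus $T/Z$, so $\bC(B)$
is rational over $\bC(W)$. Taking $n=1$ gives
\begin{equation}\requal\sd(G)\le\sum_{j=1}^s(\dim V_j-1).\label{equpper}
\end{equation}
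From now on $n$ is large. Then $B$ and $W$ have the cohomology of $G$
and $GT$ in all the degrees that we use.

\begin{lemma}\label{lemunr}
Assume that, for every $g\in G\setminus Z$, the group $H^4(C_G(g)T)$ is
spanned by polynomials in Chern classes of representations. Then
$H^3_\nr(W)=H^3_\nr(\bC(W)/\bC)$.
\end{lemma}

\begin{proof}
We use decomposition groups, as in \cite{Bo, Pe}. Let
$\xi\in H^3_\nr(W)$, and let $v$ be a discrete valuation of $\bC(W)$
trivial on $\bC$. Extend $v$ to $\bC(P)$. Let $D\subset\oG$ be the
decomposition group and $F\subset P$ the center of the extension, an
irreducible closed subset. If $F$ meets $P^\circ$, then $v$ is centered
on $W$ and $\xi$ has zero residue at $v$.

Otherwise the pointwise stabilizer of $F$ in $\oG$ is nontrivial. The
$p$-group $D$ normalizes it, so $D$ centralizes some element
$\overline g\ne1$ of it. Lift $\overline g$ to $g\in G$. Then
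$F\subset\prod\bP(V_j')$, where $V_j'$ is an eigenspace of $g$ in
$V_j^{\oplus n}$. Let $h\in G$ have image in $D$. Since $[g,h]\in Z$,
the element $h$ permutes the eigenspaces of $g$. It preserves $F$, and
hence each $V_j'$. So the scalar $[g,h]$ is trivial on each $V_j$, that
is, $[g,h]=1$. Therefore $D\subset C$, where $C=C_G(g)/Z$.

The completion of $\bC(W)$ at $v$ thus contains $\bC(P)^C$. By
assumption $H^4(P^\circ/C)=A^4(P^\circ/C)$, so $H^3_\nr(P^\circ/C)=0$ by
Lemma \ref{lemlambda}. Hence $\xi$ vanishes over the completion, and
its residue is zero.
\end{proof}

The last lemma is essentially known \cite{Lw, Le}. We include a proof by
the method of \cite{Le}.

\begin{lemma}\label{lemE}
Let $p$ be odd. Let $E$ be the non-abelian group of order $p^3$ and
exponent $p$, let $V_E$ be an irreducible representation of degree $p$,
and put $\widetilde E=E\cdot\bC^\times\subset GL(V_E)$.

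{\rm (1)} $H^4(E)$ is spanned by $c_2(V_E)$ and the products of two
first Chern classes of characters. Moreover $|H^5(E)|\le p^3$.

{\rm (2)} Let $\Gamma$ be a central extension of $C_p^r$ by
$\bC^\times$ with $r\le3$, non-abelian if $r=3$. Then $H^4(\Gamma)$ is
spanned by polynomials in Chern classes.
\end{lemma}

\begin{proof}
Let $S^j$ be the space of forms of degree $j$ in two variables over
$\bF_p$. Then $H^{2j}(C_p^2)=S^j$ for $j>0$, and
$H^{2j+3}(C_p^2)=S^j\delta$ for $j\ge0$, where $\deg\delta=3$. The
spectral sequence of $1\to\bC^\times\to\widetilde E\to C_p^2\to1$ has
$E_2=H^*(C_p^2)[t]$ with $\deg t=2$. The extension does not split, so
we may take $d_3t=\delta$. Then $d_3$ maps $S^1t$ isomorphically onto
$S^1\delta$, and $d_3t^2=2\delta t$.

It follows that $H^1$, $H^3$ and $H^5$ of $\widetilde E$ vanish. Also,
the restriction $H^4(\widetilde E)\to\Zp t^2$ has kernel spanned by
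$S^2$ and image inside $p\Zp t^2$. Since $c_2(V_E)$ restricts to
$\binom p2t^2$, the group $H^4(\widetilde E)$ is spanned by $c_2(V_E)$
and $S^2$.

(1) As $\widetilde E/E\simeq\bC^\times$, there is a Gysin sequence,
whose Euler class $\epsilon$ restricts to $\pm pt$. It shows that
$H^4(\widetilde E)\to H^4(E)$ is onto and that $H^5(E)$ is the kernel of
multiplication by $\epsilon$ on $H^4(\widetilde E)$. This kernel
restricts to zero on $\bC^\times$, so its order is at most $|S^2|=p^3$.

(2) The group $\Gamma$ is determined by its commutator form. So it is
$\bC^\times\times C_p^r$ with $r\le2$, or $\widetilde E$, or
$\widetilde E\times C_p$. Apply the K\"unneth formula, using
$H^1(\widetilde E)=H^3(\widetilde E)=0$ in the last case.
\end{proof}

\section{Proof of Theorem \ref{thgen} and Theorem \ref{thmain}(1)}
\label{seproof}

\begin{proof}[Proof of Theorem \ref{thgen}]
Take $B$ as in Lemma \ref{lemAt}, and let $\xi\in H^i_\nr(\bC(B)/\bC)$
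have order $p^e$. Suppose that $\rd(G)\le e(p-1)+i$, and apply Lemma
\ref{lemred}. Since $i\le3$, Lemma \ref{lemsmall} applies with $m=i+1$.
It gives $p^{e-1}\gamma\in L^{i+1}(Y)$. By \eqref{eqred} and
$\pi_*\pi^*=1$,
\[
p^{e-1}q=\pi_*f^*(p^{e-1}\gamma)-p^{e-1}\pi_*a
\ \in\ L^{i+1}(B)=A^{i+1}(B).
\]
Thus $\lambda(p^{e-1}\xi)=0$. By Lemma \ref{lemlambda},
$p^{e-1}\xi=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(1)]
Let $p\ge5$. By Theorem \ref{thknown}(3) we may take for $G$ the group
$\Phi_6(1^5)$ of \cite{Ja}. It has exponent $p$, generators
$f_1,\dots,f_5$, center $Z=\langle f_4,f_5\rangle$, and relations
\[
[f_2,f_1]=f_3,\qquad[f_3,f_1]=f_4,\qquad[f_3,f_2]=f_5 .
\]
Here $\oG\simeq E$ and $[G,G]=\langle f_3\rangle Z$. The map
$g\mapsto[g,f_3]$ induces an isomorphism $G/[G,G]\to Z$. It follows that
\begin{equation}\label{eqcent}
C_G(g)=\langle g\rangle Z\qquad\text{for all }g\in G\setminus Z .
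\end{equation}

Step 1. We prove the upper bound. Let $\chi\ne1$ be a character of $Z$.
Choose $g\notin[G,G]$ with $\chi([g,f_3])=1$. The subgroup
$\langle g,f_3\rangle Z$ has index $p$ and is abelian modulo
$\ker\chi$. Extending $\chi$ to it and inducing gives a representation
of degree $p$ with central character $\chi$. It has no constituent of
degree $1$, because $Z\subset[G,G]$, so it is irreducible. We may thus
take $V_1$ and $V_2$ of degree $p$, and \eqref{equpper} gives
$\sd(G)\le2p-2$. Let $T$, $B$ and $W$ be as in \eqref{eqBW}.

\medskip
Step 2. We show that, for $0<j<p-1$, every element of $L^{2j}(B)$
restricts to zero on $\langle f_3\rangle$.

Write $H^*(\bZ/p)=\Zp[t]/(pt)$, and let $\rho$ be an irreducible
representation of $G$. Suppose first that $\rho$ is trivial on $Z$.
Then either $\rho(f_3)=1$, or $\rho$ has degree $p$ and $\rho(f_3)$ is a
scalar. So its total Chern class on $\langle f_3\rangle$ has the form
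$(1+ct)^p=1+ct^p$.

Suppose next that $\rho$ is nontrivial on $Z$. Each $g\ne1$ in
$\langle f_3\rangle$ is conjugate to all elements of $gZ$, so $\rho(g)$
has trace zero. Hence $\rho$ restricts to a multiple of the regular
representation, and its total Chern class is a power of $1-t^{p-1}$.

Therefore $c_j$ of any virtual representation vanishes on
$\langle f_3\rangle$ for $0<j<p-1$. Now apply Lemma \ref{lemAt}(2).

\medskip
Step 3. We construct a torsion class $q\in H^4(GT)$. In the spectral
sequence of $1\to T\to GT\to E\to1$, the odd rows vanish. The group
\[
E_3^{2,2}=H^2(E)\otimes H^2(T)
\]
has order $p^4$. We regard it as the space of bilinear maps
$G/[G,G]\times Z\to\bF_p$. The only differential involving it is
$d_3:E_3^{2,2}\to H^5(E)$. By Lemma \ref{lemE}(1), the kernel contains
some $b\ne0$. Let $q\in H^4(GT)$ represent $b$. It restricts to zero on
the subgroup $T$ of finite index, so it is a torsion class.

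\medskip
Step 4. We show that $q$ is nonzero on $\langle f_3\rangle$. For
$g\in G$, write $Q(g)t^2$ for the pull-back of $q$ along the
homomorphism $\bZ/p\to G$, $1\mapsto g$. Then $Q:G\to\bF_p$ is a class
function. Pull $q$ back along $\bZ/p\times T\to GT$,
$(k,z)\mapsto g^kz$. Its three K\"unneth components are $Q(g)t^2$, the
image of $b$, and $0$. Hence
\begin{equation}\label{eqQ}
Q(gz)=Q(g)+b(g,z)\qquad(g\in G,\ z\in Z).
\end{equation}
Since $g$ is conjugate to $g[g,f_3]$, we get $b(g,[g,f_3])=0$. Thus
$(g,h)\mapsto b(g,[h,f_3])$ is a nonzero alternating form on the plane
$G/[G,G]$. Evaluating it at $(f_2,f_1)$ gives $b(f_2,f_4)\ne0$.

The subgroup $H=\langle f_2,f_3,f_5\rangle$ is isomorphic to $E$. On
each subgroup of order $p$, the representation $V_E$ is scalar or
regular. As $p\ge5$, the class $c_2(V_E)$ vanishes there. By Lemma
\ref{lemE}(1), the restriction of $Q$ to $H$ is a quadratic form on
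$H/\langle f_5\rangle$. So, for some constant $c$,
\[
Q(f_2f_3^k)=Q(f_2)+ck+Q(f_3)k^2 .
\]
On the other hand $f_1^{-k}f_2f_1^k=f_2f_3^kf_4^{\binom k2}$, so
\eqref{eqQ} gives
\[
Q(f_2)=Q(f_2f_3^k)+\binom k2b(f_2,f_4)
\]
for all $k\in\bF_p$. Comparing the coefficients of $k^2$, we find
\[
Q(f_3)=-\tfrac12\,b(f_2,f_4)\ne0 .
\]

Step 5. We prove the lower bound. By Lemma \ref{lemlambda}, the torsion
class $q\in H^4(W)$ represents $\lambda(\xi)$ for some
$\xi\in H^3_\nr(W)$. By \eqref{eqcent}, $C_G(g)T\simeq C_p\times T$ for
$g\notin Z$. So Lemma \ref{lemunr} gives $\xi\in H^3_\nr(\bC(W)/\bC)$.
Pull $q$ and $\xi$ back to $B$, and apply Lemma \ref{lemred}.

Suppose that $\rd(G)\le2p-3$, and put $k=(p-3)/2\ge1$. Lemma
\ref{lemsmall}, with $e=1$ and $m=4k=2p-6$, gives
$\gamma^k\in L^{4k}(Y)$. By \eqref{eqred} and the projection formula,
\[
\pi_*f^*(\gamma^k)=q^k+\sum_{j=1}^k\binom kj\,q^{k-j}\,\pi_*(a^j).
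\]
The left side lies in $L^{4k}(B)$, and $\pi_*(a^j)$ lies in
$L^{4j}(B)$. Since $0<2j\le2k<p-1$, Step 2 shows that all these classes
vanish on $\langle f_3\rangle$. Hence so does $q^k$. But $q^k$ restricts
to $Q(f_3)^kt^{2k}$, which is nonzero by Step 4. This contradiction
proves $\rd(G)\ge2p-2$.
\end{proof}

\begin{remark}
The proof exhibits a model of least dimension, namely
$(\bP^{p-1}\times\bP^{p-1})/E$. This unirational variety is not stably
birational to any variety of smaller dimension. In particular it is not
ruled.
\end{remark}

\section{More groups of large stable dimension}\label{semore}

\begin{definition}
Let $\varepsilon=0$ and $p\ge3$, or $\varepsilon=1$ and $p\ge5$. The
group $G_\varepsilon$ has generators $f_1,\dots,f_5$ and relations
\[
f_i^p=1,\quad[f_2,f_1]=f_3^\varepsilon,\quad[f_3,f_1]=f_4,\quad
[f_4,f_1]=[f_3,f_2]=f_5 ,
\]
all other pairs of generators commuting.
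\end{definition}

Both groups have order $p^5$ and center $Z=\langle f_5\rangle$. The
group $G_0$ lies in $\Phi_7$, and $G_1$ lies in $\Phi_{10}$ \cite{Ja}.
The latter is called $G(1|p)$ in \cite{HK}.

\begin{theorem}\label{thlow}
$\rd(G_\varepsilon)\ge p+3$.
\end{theorem}

\begin{proof}
Write $G=G_\varepsilon$. The group $\oG$ has exponent $p$. It is the
semidirect product $A\rtimes\langle f_1\rangle$, where $A\simeq C_p^3$ is
generated by the images of $f_2,f_3,f_4$. The subgroup
$N=\langle f_3,f_4,f_5\rangle\simeq C_p^3$ is normal in $G$.

On $A$ and on $N$, let $x_j$ be the coordinate dual to $f_j$, viewed in
$H^1(-,\bF_p)$. Put $y_j=\beta x_j$, where $\beta$ is the Bockstein. Let
$\sigma$ and $\tau$ denote the actions of $f_1$ and $f_2$ on
$H^*(N,\bF_p)$. Then
\[
\sigma:(x_3,x_4,x_5)\mapsto(x_3,\,x_4+x_3,\,x_5+x_4),\qquad
\tau:(x_3,x_4,x_5)\mapsto(x_3,\,x_4,\,x_5+x_3).
\]
The character $x_5$ has $p^2$ conjugates, so it induces an irreducible
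representation $V$ of degree $p^2$. In particular $G$ has no abelian
subgroup of index $p$. Form $B$ and $W$ from $V$ as in \eqref{eqBW}.

\medskip
Step 1. We check the hypothesis of Lemma \ref{lemunr}. Let $g\notin Z$
and $C=C_G(g)/Z$, a proper subgroup of $\oG$. If
$\overline g\notin Z(\oG)$, then $C$ lies in $A$ or in
$\langle\overline g\rangle Z(\oG)$. If $\overline g\in Z(\oG)$ and
$\varepsilon=1$, then $C=A$. If $\overline g\in Z(\oG)$ and
$\varepsilon=0$, then $C$ contains
$Z(\oG)=\langle\overline f_2,\overline f_4\rangle$, which has index
$p^2$.

In every case $C$ is elementary abelian of rank $\le3$. If the rank is
$3$, then $C_G(g)$ has index $p$ and so is non-abelian. Thus Lemma
\ref{lemE}(2) applies to $C_G(g)T$.

By Lemmas \ref{lemlambda} and \ref{lemunr} and Theorem \ref{thgen}, it
now suffices to find a torsion class in $H^4(W)$ outside $A^4(W)$.

\medskip
Step 2. The class $x_2x_3x_4\in H^3(A,\bF_p)$ is represented by an
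$f_1$-invariant cocycle. For $p\ge5$ take $\frac16\det$. For
$\varepsilon=0$ one can take
$\frac12x_2\cup(x_3\cup x_4-x_4\cup x_3)$. An invariant cocycle descends
to the quotient of the bar construction of $A$ by $\langle f_1\rangle$.
So the class extends to some $w\in H^3(\oG,\bF_p)$.

The integral Bockstein of $w$ gives a torsion class in $H^4(W)$. Suppose
that it is algebraic. The Milnor operation $Q_1$ kills algebraic classes
\cite{AH, To}. Pulling back to $B$, we obtain
\begin{equation}\label{eqQ1}
Q_1\beta w=0\quad\text{in }H^{2p+3}(G,\bF_p).
\end{equation}
Recall that $Q_1$ is a graded derivation with $Q_1x_j=y_j^p$ and
$Q_1y_j=0$. Thus $Q_1\beta y_j=0$, and
\[
Q_1\beta(x_3x_4)=r,\qquad\text{where }r=y_3y_4^p-y_3^py_4 .
\]

Step 3. Let the free group $F$ on two generators act on $N$ through
$f_1$ and $f_2$, so that $N\rtimes F$ maps onto $G$. With coefficients in
$\bF_p$ there is an exact Wang sequence
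\[
H^{m-1}(N)\xrightarrow{(\sigma-1,\ \tau-1)}H^{m-1}(N)^{\oplus2}
\longrightarrow H^m(N\rtimes F)\longrightarrow H^m(N).
\]
It commutes up to sign with $\beta$ and $Q_1$, and it is compatible with
the same sequence for $N/Z$.

The class $w$ vanishes on $N/Z$. So its pull-back to $(N/Z)\rtimes F$
comes from a pair $(\omega_1,\omega_2)$ of elements of
$H^2(N/Z,\bF_p)=\langle x_3x_4,y_3,y_4\rangle$. Since $w$ restricts to
$x_2x_3x_4$ on $A=\langle\overline f_2\rangle\times N/Z$, we have
$\omega_2=\pm x_3x_4$.

By \eqref{eqQ1} there are $\kappa\in\bF_p$ and
$\varphi\in H^{2p+2}(N,\bF_p)$ with
\[
(\sigma-1)\varphi=\kappa r,\qquad(\tau-1)\varphi=r .
\]
Reducing modulo the invariant ideal $(x_3,x_4,x_5)$, we may assume that
$\varphi$ is a form of degree $p+1$ in $y_3,y_4,y_5$.

\medskip
Step 4. Put $(y_3,y_4,y_5)=(1,s,t)$. Then $\varphi\in\bF_p[s,t]$ has
degree $\le p+1$, and
\[
r=s^p-s,\qquad\sigma:(s,t)\mapsto(s+1,t+s),\qquad
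\tau:(s,t)\mapsto(s,t+1).
\]
Replacing $\varphi$ by $\varphi-\kappa sr$, we may assume that
$\sigma\varphi=\varphi$. The polynomial $u=t-s(s-1)/2$ is fixed by
$\sigma$. Hence $\varphi\in\bF_p[s,u]^\sigma=\bF_p[r,u]$.

The involution $\iota:(s,t)\mapsto(1-s,t)$ preserves degrees, commutes
with $\tau$, fixes $u$, and sends $r$ to $-r$. So
$\frac12(\varphi-\iota\varphi)=r\psi$ with $\psi\in\bF_p[r,u]$,
$\deg\psi\le1$ and $(\tau-1)\psi=1$. But a $\sigma$-invariant polynomial
of degree $\le1$ is constant. This contradiction shows that the class
of Step 2 is not algebraic.
\end{proof}

\begin{theorem}\label{thup}
$\sd(G_0)\le p^2-p$.
\end{theorem}

\begin{proof}
Let $V$ be the representation of degree $p^2$ used above. It is the sum
of the eigenspaces $V^{(0)},\dots,V^{(p-1)}$ of $f_2$. These have
dimension $p$ and are permuted cyclically by $f_3$. Their common
stabilizer is $\langle f_1,f_2,f_4,f_5\rangle$, whose center is
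$N_0=\langle f_2,f_5\rangle$. Hence $\Gamma=G_0/N_0$ acts faithfully on
$P_1=\prod\bP(V^{(j)})$.

Put $K=\bC(P_1)^\Gamma$, a field of transcendence degree $p^2-p$. Let
$K'/K$ be the cyclic extension of degree $p$ given by the permutation of
the factors. Let $T_1=\bG_m^p$ act by scalars on the $V^{(j)}$. Then
$\bC(V)^{G_0}$ is the function field of a torsor $X$ over $K$ under the
corresponding twist $S$ of $T_1/N_0$. We show that $X$ is $K$-rational.

\medskip
Step 1. The character lattice of $S$ is the ideal $M=(p,(\theta-1)^2)$
of $\bZ[\theta]/(\theta^p-1)$. Let $I$ be the augmentation ideal and
$\nu=1+\theta+\dots+\theta^{p-1}$. Then $\nu\in M$, the augmentation
maps $M$ onto $p\bZ$, and $M\cap I=I^2$. So
$M=\bZ\nu\oplus I^2\simeq\bZ\oplus I$. Therefore
$S\simeq\bG_m\times(R_{K'/K}\bG_m/\bG_m)$, which is $K$-rational.

\medskip
Step 2. The group $\langle f_1,f_3,f_4,f_5\rangle$ is a central
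extension of $\Gamma$ by $Z$. Let $\alpha\in H^2(K,Z)$ be the
obstruction to lifting the $\Gamma$-torsor $\bC(P_1)/K$ to this group.
Over $K'$, the twist of $\bP(V^{(0)})$ is a Severi--Brauer variety whose
class generates the same subgroup as $\alpha_{K'}$. The projection
$P_1\to\bP(V^{(0)})$ gives it a rational point, so $\alpha_{K'}=0$.

Hence $\alpha=\chi\cup c$ for some $c\in H^1(K,\bZ/p)$, where $\chi$ is
a character defining $K'/K$. The connecting map of
$1\to Z\to N_0\to N_0/Z\to1$ is the cup product with a nonzero multiple
of $\chi$. So $\alpha$ maps to zero in $H^2(K,N_0)$, and the
$\Gamma$-torsor lifts to a $G_0$-torsor.

Twist the map $\prod(V^{(j)}\setminus\{0\})\to P_1$ by this lift. The
twist of $P_1$ has a tautological $K$-point. The fiber over it is a
torsor under $R_{K'/K}\bG_m$, so it has a $K$-point by Hilbert's
Theorem 90. The image of this point lies in $X(K)$. Thus $X\simeq S$,
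and $\bC(V)^{G_0}$ is rational over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(2), (3) and Corollary \ref{cor}]
By Theorem \ref{thknown}(3), one group in each family suffices. Part (2)
follows from Theorems \ref{thlow} and \ref{thup}.

Let $G$ lie in $\Phi_{10}$. Then $B_0(G)\ne0$, so Theorem \ref{thgen}
gives $\rd(G)\ge p+2$. For $p\ge5$, Theorem \ref{thlow} gives
$\rd(G)\ge p+3$. The center of $G$ has order $p$, and its irreducible
representations have degree $\le p^2$. So $\sd(G)\le p^2-1$ by
\eqref{equpper}.

For the corollary, note that $G\times C_m$ is isoclinic to $G$. Take $G$
from Theorem \ref{thmain}(1), from Theorem \ref{thmain}(2) with $p=3$,
or from Theorem \ref{th64}. In the last case $\rd(G)\ge4$ by Theorem
\ref{thgen}.
\end{proof}

\begin{remark}
We have not determined $\sd(G)$ for $\Phi_{10}$, nor for $\Phi_7$ when
$p\ge5$. We do not know whether it grows linearly or quadratically in
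$p$ for these families. Our results say nothing about the stable
rationality of $\bC(G)$ for the extraspecial groups, which form
$\Phi_5$. Finally, the proofs use resolution of singularities and
complex topology. So, unlike the non-rationality result of \cite{HK},
the bounds are proved only in characteristic zero.
\end{remark}

\end{document}
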